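# Deformations of stable categories without t-structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Genovese, Lowen, Symons and Van den Bergh described the nilpotent deformations of a dg category with a bounded t-structure. They deduced that Hochschild cohomology classifies the first-order deformations. We remove the t-structure and the nilpotence. For every category whose morphism complexes are cohomologically bounded below, we compute the whole space of deformations as a space of maps of Hochschild $\mathbb E_2$-algebras. This applies to all proper dg categories, and to formal, mixed-characteristic and spectral bases. When a bounded t-structure exists, it lifts uniquely to every deformation. We also extend the description by derived injectives to thickenings that are neither nilpotent nor coherent.

## 1. Introduction

### 1.1. Known results

The Hochschild cohomology of a dg category parametrizes curved deformations, and these need not come from Morita deformations [KL]. This is the *curvature problem*. The main results on it are the following.

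* Genovese, Lowen, Symons and Van den Bergh [GLSV], building on [GLV], treat a category $\mathcal A$ with a **bounded t-structure**. They deform along a surjection of homotopically coherent commutative dg rings with **nilpotent**, finitely presented kernel. They identify bounded t-deformations of $\mathcal A$ with dg deformations of the derived injectives of $\operatorname{Ind}\mathcal A$. Over a field they deduce that $HH^n(\mathcal A)$, $n\ge2$, classifies first-order t-deformations.
* Iwanari [I1] treats presentable categories **over a field** with a **left and right complete t-structure**. Their deformations form the formal moduli problem of the Hochschild $\mathbb E_2$-algebra. In [I2] he extends the theory to higher categories and almost Artin algebras, still over a field and with t-structures.
* Without t-structures, Lurie's deformation functor is in general only a 2-proximate formal moduli problem [DAG, §5.3]. See [Mo] for mixed characteristic. There are positive results over $k[[t]]$ for cohomologically bounded above categories [LV2, BKP]. There are also interpretations of $HH^2$ by curved algebras and by categorical extensions [Le, LL].

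### 1.2. Definitions

We write $\pi_n=H^{-n}$, and $\hom$ for mapping spectra. A spectrum is *$n$-truncated* if $\pi_j=0$ for $j>n$, and *truncated* if this holds for some $n$. Tensor products are derived.

For an $\mathbb E_2$-ring $R$, an *$R$-linear category* is a small idempotent complete stable $\infty$-category with a left action of $\operatorname{Perf}R$. These form an $\infty$-category $\mathrm{Cat}_R$. For a commutative dg ring they model dg categories up to Morita equivalence. "Generate" means generate as a thick subcategory.

A category is **locally truncated** if every $\hom(X,Y)$ is truncated. That is, $\operatorname{Ext}^n(X,Y)=0$ for $n\ll0$, with a bound depending on $X$ and $Y$. The following are locally truncated:

* every category with a bounded t-structure;
* every proper dg category over a field;
* $\operatorname{Perf}A$ for every cohomologically bounded below dg algebra $A$;
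* $\operatorname{Perf}X$ for every quasi-compact quasi-separated scheme $X$.

For singular finite-dimensional noetherian $X$, the last category has no bounded t-structure [Ne].

A **thickening** is a map $\theta:R\to S$ of connective $\mathbb E_2$-rings that is surjective on $\pi_0$ and makes $S$ an almost perfect $R$-module. The ideal $I=\ker\pi_0\theta$ is then finitely generated. By [HA, 7.2.4.17], all maps allowed in [GLSV] are thickenings. So are all surjections of noetherian commutative rings, and the map $\mathbb S\to\mathbb F_p$ from the sphere spectrum.

Restriction $\mathrm{Cat}_S\to\mathrm{Cat}_R$ has a right adjoint, the coextension of scalars
$$\mathcal B\mapsto \mathcal B_{(S)}=\operatorname{Fun}_R(\operatorname{Perf}S,\mathcal B).$$

**Definition 1.1.** Let $\mathcal A\in\mathrm{Cat}_S$ be locally truncated. A *deformation* of $\mathcal A$ along $\theta$ is a locally truncated $\mathcal B\in\mathrm{Cat}_R$ with an $R$-linear functor $i:\mathcal A\to\mathcal B$ such that

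1. the adjoint functor $\mathcal A\to\mathcal B_{(S)}$ is fully faithful, and
2. $i(\mathcal A)$ generates $\mathcal B$.

It is *strict* if $\mathcal A\to\mathcal B_{(S)}$ is an equivalence. We write $\operatorname{Def}_{\mathcal A}(\theta)$ for the space of deformations.

The definition involves neither a t-structure nor curvature. Theorem C shows that it recovers the notion of [GLSV] wherever that notion is defined.

### 1.3. New results

Let $\mathbf C(S/R)$ be the Hochschild cochain $\mathbb E_2$-ring of $S$ over $R$. It receives a map from $S$ (see §2).

**Theorem A.** *Let $\theta:R\to S$ be a thickening, where $S$ is an ordinary commutative ring of finite global dimension. For every locally truncated $\mathcal A\in\mathrm{Cat}_S$ there is an equivalence of spaces, natural in $R$,*
$$\operatorname{Def}_{\mathcal A}(\theta)\simeq\{\text{extensions of the $S$-linear structure of $\mathcal A$ to a $\mathbf C(S/R)$-linear structure}\}.$$
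*The deformation attached to an extension is $\operatorname{Perf}S\otimes_{\operatorname{Perf}\mathbf C(S/R)}\mathcal A$.*

**Corollary B.** *Let $k$ be a field. Let $\mathcal A$ be a locally truncated $k$-linear category, with Hochschild cochain algebra $\mathbf C(\mathcal A)$.*

1. *Let $R$ be an augmented $\mathbb E_2$-$k$-algebra such that $R\to k$ is a thickening, and let $\mathfrak D(R)$ be its $\mathbb E_2$-Koszul dual. Then*
$$\operatorname{Def}_{\mathcal A}(R\to k)\simeq\operatorname{Map}_{\mathbb E_2\text{-}k\text{-alg}}(\mathfrak D(R),\mathbf C(\mathcal A)).$$
2. *On Artin $\mathbb E_2$-$k$-algebras, $\operatorname{Def}_{\mathcal A}$ is a formal moduli problem. For $n\ge2$ and $\epsilon$ of cohomological degree $2-n$,*
$$\pi_j\operatorname{Def}_{\mathcal A}(k[\epsilon]/\epsilon^2\to k)\cong HH^{n-j}(\mathcal A).$$
3. *If $\mathcal A$ is smooth and proper, every deformation along every thickening $R\to k$ is strict.*

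Now let $\theta$ be any thickening, and let $\mathcal A$ have a bounded t-structure. We define two more spaces.

* $\operatorname{Def}^{t,b}_{\mathcal A}(\theta)$ consists of categories $\mathcal B\in\mathrm{Cat}_R$ with a bounded t-structure and a t-exact $S$-linear equivalence $\mathcal A\simeq\mathcal B_{(S)}$. We require each object of $\mathcal B^\heartsuit$ to be killed by a power of $I$.
* Suppose $\theta$ is a map of $\mathbb E_\infty$-rings, and let $\mathcal J\subset\operatorname{Ind}\mathcal A$ be the category of derived injectives. Then $\operatorname{Def}^{\wedge}_{\mathcal J}(\theta)$ consists of categories $\mathcal I$ enriched in $R$-modules, with an $R$-linear functor $q:\mathcal I\to\mathcal J$ inducing an equivalence $S\otimes_R\mathcal I\simeq\mathcal J$. We require the morphism modules of $\mathcal I$ to be connective and (derived) $I$-complete.

**Theorem C.** *Let $\theta$ be any thickening, and let $\mathcal A\in\mathrm{Cat}_S$ have a bounded t-structure.*

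1. *Every deformation $i:\mathcal A\to\mathcal B$ is strict. Every bounded t-structure on $\mathcal A$ lifts to a unique bounded t-structure on $\mathcal B$ making $i$ t-exact. Moreover $\operatorname{Def}^{t,b}_{\mathcal A}(\theta)\simeq\operatorname{Def}_{\mathcal A}(\theta)$, so this space does not depend on the t-structure.*
2. *If $\theta$ is a map of $\mathbb E_\infty$-rings, taking derived injectives gives an equivalence of spaces*
$$\operatorname{Def}^{t,b}_{\mathcal A}(\theta)\simeq\operatorname{Def}^{\wedge}_{\mathcal J}(\theta).$$
*It is natural for thickenings $R\to R'$ over $S$.*

For the maps $\theta$ of [GLSV], the extra requirements in these two definitions are automatic. Torsion and completeness hold because $I$ is nilpotent. For connectivity, let $K$ be the nilpotent kernel. Every $R$-module $M$ has a finite filtration with quotients $(K^j/K^{j+1})\otimes_S(S\otimes_RM)$, so $M$ is connective if $S\otimes_RM$ is.

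Thus Theorem C extends the main theorem of [GLSV]: it drops nilpotence and coherence, allows ring spectra, and compares whole spaces. Theorem A and Corollary B remove the t-structure that is required in [GLSV], [I1] and [I2], and Theorem A needs no ground field.

Section 7 shows that local truncation cannot be omitted. It also shows that Corollary B fails for classical Morita deformations, even of proper categories. We do not treat the general presentable or higher categories of [I1, I2].

**Origins of the ideas.** Deforming by coextension comes from [LV1, GLV]. Generation by objects of the closed fibre is modelled on coherent sheaves and on Positselski's semiderived category [Po]. The action of the Koszul dual appears in [DAG, §5.3], and for one parameter in [Pr]. Proposition 3.1 is a variant of standard Koszul duality for modules.

## 2. Preliminaries

We use the following standard facts.

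**(F1)** The functor $B\mapsto\operatorname{Mod}_B$ embeds $\mathbb E_2$-rings fully faithfully into presentably monoidal stable $\infty$-categories. Its right adjoint takes endomorphisms of the unit. The same holds $k$-linearly [HA, §4.8.5].

**(F2)** Let $F$ be a colimit-preserving $R$-linear functor between compactly generated categories that preserves compact objects. Then its right adjoint $F^r$ preserves colimits, and the adjunction is $R$-linear. Indeed, the lax structure map $M\otimes F^rC\to F^r(M\otimes C)$ is invertible for $M=R$, hence for all $M$.

**(F3)** For presentable $R$-linear $\mathcal C$, let $\mathcal C^S$ be the category of colimit-preserving $R$-linear functors $\operatorname{Mod}_S\to\mathcal C$. The functor $u:F\mapsto F(S)$ identifies $\mathcal C^S$ with the $S$-module objects in $\mathcal C$ [HA, 4.8.4.1]. In particular, $u$ is conservative and preserves limits and colimits. The category $\mathcal B_{(S)}$ consists of the $F\in(\operatorname{Ind}\mathcal B)^S$ with $uF\in\mathcal B$.

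Suppose $\mathcal C$ has an accessible t-structure. The monad $S\otimes_R-$ preserves connective objects, so $\mathcal C^S$ has a t-structure for which $u$ is t-exact. The induced monad on the heart is $M\mapsto M/IM$. Hence
$$u\text{ identifies }(\mathcal C^S)^\heartsuit\text{ with the full subcategory of }\mathcal C^\heartsuit\text{ of objects killed by }I.\tag{2.1}$$

**(F4)** A module $M$ over a connective ring is almost perfect if, for each $n$, it receives a map from a perfect module with $n$-connective cofibre. In that case $\hom(M,-)$ commutes with filtered colimits of uniformly truncated modules. Connective almost perfect modules are closed under geometric realizations [HA, 7.2.4.11].

### The category of bimodules

Fix a thickening $\theta$. Put
$$\mathcal H=(\operatorname{Mod}_S)^S,$$
the category of colimit-preserving $R$-linear endofunctors of $\operatorname{Mod}_S$. Give it the monoidal structure of reversed composition, so that it acts on $\operatorname{Mod}_S$ from the right. Its unit $\mathbf 1$ is the identity functor. Set
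$$Z=\mathbf C(S/R):=\operatorname{End}_{\mathcal H}(\mathbf 1).$$

By (F1) there is a monoidal functor $\lambda:\operatorname{Mod}_Z\to\mathcal H$, with right adjoint $\rho=\hom(\mathbf 1,-)$. The monoidal functor $\delta:\operatorname{Mod}_S\to\mathcal H$, $V\mapsto-\otimes_SV$, determines a map $\sigma:S\to Z$ with $\lambda(V\otimes_SZ)\simeq\delta V$. Note that $u\delta\simeq\mathrm{id}$.

We give $\mathcal H$ the t-structure of (F3). By (2.1), its heart is the category of ordinary $\pi_0S$-modules.

Let $e\in\mathcal H$ be the free module object on $S\in\operatorname{Mod}_S$. It is a compact generator, and $\hom(e,H)=uH$. So $\mathcal H$ is the category of modules over the connective ring $\operatorname{End}(e)$, with its usual t-structure.

**Lemma 2.1.**

1. *If $H\in\mathcal H$ is $n$-truncated, then so is $\rho H$, and $\pi_n\rho H\to\pi_nuH$ is bijective.*
2. *A truncated $H$ is $n$-truncated if and only if $\rho H$ is. The functor $\rho$ is conservative on truncated objects.*
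3. *The object $\mathbf 1$ is almost perfect. Hence $\rho$ commutes with filtered colimits of uniformly truncated objects.*

*Proof.* The object $\mathbf 1$ is connective, with $\pi_0\mathbf 1=\pi_0S$. So in (1), $\rho H$ is $n$-truncated and $\pi_n\rho H=\operatorname{Hom}_{\pi_0S}(\pi_0S,\pi_nuH)$. Part (2) follows by applying (1) to the top nonzero homotopy group.

For (3), the bar construction writes $\mathbf 1$ as a geometric realization of the free objects on the $S$-modules $S\otimes_R\cdots\otimes_RS$. These are connective and almost perfect, because $S$ is almost perfect over $R$. Now apply (F4). ∎

For $F\in\mathcal B_{(S)}$ and $F'\in(\operatorname{Ind}\mathcal B)^S$, define $H(F,F')=F^rF'\in\mathcal H$. Adjunction gives
$$uH(F,F')\simeq\hom(uF,uF'),\qquad \rho H(F,F')\simeq\hom(F,F').\tag{2.2}$$
Under these identifications, the map $\rho H\to uH$ is the one induced by $u$.

In particular, **if $\mathcal B$ is locally truncated, so is $\mathcal B_{(S)}$.** This uses only the connectivity of $\mathbf 1$, so it holds for coextension along any map of connective rings.

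It follows that $\operatorname{Def}_{\mathcal A}$ is a functor of $R$. A map $R\to R'$ over $S$ sends $\mathcal B$ to the thick subcategory of $\mathcal B_{(R')}$ generated by the image of $\mathcal A$. This is a deformation because $(\mathcal B_{(R')})_{(S)}\simeq\mathcal B_{(S)}$. The construction is coherently functorial: on categories under $\mathcal A$ satisfying Definition 1.1(2), it is right adjoint to restriction of scalars.

**Lemma 2.2.** *Let $i:\mathcal A\to\mathcal B$ and $i':\mathcal A\to\mathcal B'$ be deformations. Every $R$-linear functor $g:\mathcal B\to\mathcal B'$ under $\mathcal A$ is an equivalence.*

*Proof.* Let $F,F'\in\mathcal B_{(S)}$ come from $\mathcal A$. The unit $\mathrm{id}\to g^rg$ gives a map $H(F,F')\to H(gF,gF')$ of truncated objects. By (2.2), its image under $\rho$ is the map $\hom(F,F')\to\hom(gF,gF')$. This is invertible by Definition 1.1(1).

By Lemma 2.1(2), the original map is invertible. Applying $u$ shows that $g$ is fully faithful on $i(\mathcal A)$. Since $i(\mathcal A)$ and $i'(\mathcal A)$ generate, $g$ is an equivalence. ∎

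## 3. Proof of Theorem A

In this section $S$ is an ordinary ring of finite global dimension.

**Proposition 3.1.** *The functors $\lambda$ and $\rho$ restrict to inverse equivalences between the $Z$-modules with truncated underlying spectrum and the truncated objects of $\mathcal H$.*

*Proof.* **Step 1: induced modules.** Let $V$ be an ordinary $S$-module. We claim that the unit
$$V\otimes_SZ\to\rho\lambda(V\otimes_SZ)=\rho\delta V$$
is invertible. This is clear for $V=S$. It follows for free $V$ by Lemma 2.1(3), and for projective $V$ by taking retracts. The general case follows from a finite projective resolution.

Both $\mathbf 1$ and $\delta V$ lie in $\mathcal H^\heartsuit$, and $\operatorname{Hom}$ and $\operatorname{Ext}^1$ between such objects are computed in the heart. Hence $V\otimes_SZ$ is $0$-truncated, and
$$\pi_0(V\otimes_SZ)=V,\qquad\pi_{-1}(V\otimes_SZ)=\operatorname{Ext}^1_S(S,V)=0.\tag{3.1}$$

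**Step 2: the unit.** Let $N$ be an $n$-truncated $Z$-module, and put $V=\pi_nN$. The map of $S$-modules $V[n]\to N$ induces a map $(V\otimes_SZ)[n]\to N$. By (3.1), its cofibre $N_1$ is $(n-1)$-truncated.

Iterating gives maps $N\to N_1\to N_2\to\cdots$, where $N_j$ is $(n-j)$-truncated. Put $P_j=\operatorname{fib}(N\to N_j)$. Then $N=\operatorname{colim}P_j$, and each $P_j$ is a finite extension of modules $(V'\otimes_SZ)[m]$ with $V'$ an ordinary module and $m\le n$.

By Step 1, $\lambda P_j$ is $n$-truncated and $P_j\simeq\rho\lambda P_j$. Therefore $\lambda N$ is $n$-truncated, and Lemma 2.1(3) gives $N\simeq\rho\lambda N$.

**Step 3: the counit.** If $H$ is truncated, then so are $\rho H$ and $\lambda\rho H$. By Step 2 and a triangle identity, the counit $\lambda\rho H\to H$ becomes invertible under $\rho$. It is therefore invertible by Lemma 2.1(2). ∎

The category $\operatorname{Perf}Z$ is generated by its unit. So every thick subcategory of a $Z$-linear category is stable under the action. In particular, $\operatorname{Perf}S$ is a $(\operatorname{Perf}R,\operatorname{Perf}Z)$-bimodule through $\lambda$. This gives an adjunction
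$$L=\operatorname{Perf}S\otimes_{\operatorname{Perf}Z}-\;:\ \mathrm{Cat}_Z\rightleftarrows\mathrm{Cat}_R\ :\;G=\operatorname{Fun}_R(\operatorname{Perf}S,-).$$
The restriction of $G\mathcal B$ along $\sigma$ is $\mathcal B_{(S)}$.

For $\mathcal T\in\mathrm{Cat}_Z$, let $\eta:\mathcal T\to GL\mathcal T$ be the unit. We use the same letter for its colimit-preserving extension $\operatorname{Ind}\mathcal T\to(\operatorname{Ind}L\mathcal T)^S$. The objects $u\eta X=S\boxtimes X$, for $X\in\mathcal T$, generate $L\mathcal T$.

**Lemma 3.2.** *Let $X\in\mathcal T$ and $Y\in\operatorname{Ind}\mathcal T$. Let $N$ be the $Z$-module $\hom(X,Y)$. Then $H(\eta X,\eta Y)\simeq\lambda N$. The map $\hom(X,Y)\to\hom(\eta X,\eta Y)$ is the unit $N\to\rho\lambda N$.*

*Proof.* Let $x,y:\operatorname{Mod}_Z\to\operatorname{Ind}\mathcal T$ be the colimit-preserving $Z$-linear functors sending $Z$ to $X$ and $Y$. By (F2), $x$ has a $Z$-linear right adjoint $x^r$. Identify colimit-preserving $Z$-linear endofunctors of $\operatorname{Mod}_Z$ with $Z$-modules. Then $x^ry$ corresponds to $N$.

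Apply the 2-functor $\operatorname{Mod}_S\otimes_{\operatorname{Mod}_Z}-$. It sends $x$ and $y$ to $\eta X$ and $\eta Y$, and it preserves adjunctions. On endofunctors of $\operatorname{Mod}_Z$ it is $\lambda$. Hence $(\eta X)^r\eta Y\simeq\lambda N$.

It also carries the adjunction equivalence $\hom(x,y)\simeq\hom(\mathrm{id},x^ry)$ to the second equivalence in (2.2). So the map in question is the map $\hom(Z,N)\to\hom(\lambda Z,\lambda N)$ induced by $\lambda$, which is the unit. ∎

**Proposition 3.3.** *Let $f:L\mathcal T\to\mathcal B$ be an $R$-linear functor, with adjoint $f^\flat:\mathcal T\to G\mathcal B$. The following are equivalent.*

* (a) *$\mathcal T$ is locally truncated and $f$ is an equivalence.*
* (b) *$\mathcal B$ is locally truncated, $f^\flat$ is fully faithful, and $uf^\flat(\mathcal T)$ generates $\mathcal B$.*

*Proof.* Assume (a), and identify $f^\flat$ with $\eta$. By Lemma 3.2 and Proposition 3.1, $\eta$ is fully faithful, and the spectra $\hom(u\eta X,u\eta Y)=u\lambda\hom(X,Y)$ are truncated. Since the objects $u\eta X$ generate, (b) holds.

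Assume (b). Then $\mathcal T$ is a full subcategory of $\mathcal B_{(S)}$, so it is locally truncated. By the first paragraph, $L\mathcal T$ is a deformation of the $S$-linear category underlying $\mathcal T$. So is $\mathcal B$, and $f$ is a functor under $\mathcal T$. Lemma 2.2 shows that $f$ is an equivalence. ∎

*Proof of Theorem A.* Let $\mathcal P$ be the space of triples $(\mathcal T,\mathcal B,f)$ satisfying these equivalent conditions. By (a), $\mathcal P$ is the space of locally truncated $Z$-linear categories.

By (b), $\mathcal P$ is also the space of pairs consisting of a locally truncated $\mathcal B$ and a thick subcategory of $\mathcal B_{(S)}$ whose image generates $\mathcal B$. Here we use that every thick subcategory inherits the $Z$-action. It likewise inherits the $S$-action. So $\mathcal P$ is the space of pairs consisting of a locally truncated $S$-linear category and a deformation of it.

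In both descriptions, the projection to $\mathrm{Cat}_S^{\simeq}$ restricts $\mathcal T$ along $\sigma$. Taking fibres over $\mathcal A$ gives the equivalence. Explicitly, it sends $\mathcal B$ to the restriction to $\mathcal A$ of the $Z$-action on $\mathcal B_{(S)}$.

Finally, consider a map $R\to R'$ over $S$. It gives a monoidal forgetful functor $\mathcal H_{R'}\to\mathcal H_R$, compatible with $\delta$ and with the actions on $\operatorname{Mod}_S$. This makes $\mathbf C(S/R)$ contravariant in $R$. The canonical equivalence $(\mathcal B_{(R')})_{(S)}\simeq\mathcal B_{(S)}$ is $\mathbf C(S/R')$-linear, since both actions are by precomposition. Restriction of the action to $\mathcal A$ is therefore natural in $R$. ∎

## 4. Proof of Corollary B

**Part (1).** All the constructions above are now $k$-linear, and $\sigma$ is the unit of the $\mathbb E_2$-$k$-algebra $Z$. By (F1), the space of extensions in Theorem A is $\operatorname{Map}_{\mathbb E_2\text{-}k\text{-alg}}(Z,\mathbf C(\mathcal A))$.

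Again by (F1), a map of $\mathbb E_2$-$k$-algebras $B\to Z$ is a right action of $\operatorname{Mod}_B$ on $\operatorname{Mod}_k$ commuting with the left action of $\operatorname{Mod}_R$. Equivalently, it is an augmentation of $R\otimes_kB^{\mathrm{rev}}$ extending that of $R$. This is the universal property of the Koszul dual [DAG, §4.4]. We absorb the reversal, which reflects the choice between left and right modules, into the notation $\mathfrak D(R)$. Thus $Z\simeq\mathfrak D(R)$.

**Part (2).** We use Lurie's theorem [DAG, Theorem 4.0.8 and §4.5], applied to the augmented algebra $k\times C$. For any $\mathbb E_2$-$k$-algebra $C$, the functor $R\mapsto\operatorname{Map}(\mathfrak D(R),C)$ is a formal moduli problem. Its value on $k\oplus k[m]$ is $\Omega^\infty(C[m+2])$. Take $C=\mathbf C(\mathcal A)$ and $m=n-2$.

**Part (3).** Say that a $k$-module has *finite type* if each of its homotopy groups is finite-dimensional. We first show:

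$(*)$ For truncated $H\in\mathcal H$, $uH$ has finite type if and only if $\rho H$ does.

The module $Z=\rho\mathbf 1$ has finite type because $\mathbf 1$ is almost perfect. Let $H$ be $n$-truncated. By Lemma 2.1(1), either hypothesis makes $\pi_nH$ a finite sum of copies of $\mathbf 1$. So either hypothesis passes to $\tau_{<n}H$. By induction, every $\tau_{\ge m}H$ is a finite extension of shifts of $\mathbf 1$. Both $u$ and $\rho$ send $\tau_{<m}H$ to an $(m-1)$-truncated module, so $(*)$ follows.

Since $\mathcal A$ is smooth and proper, an ind-object $M$ lies in $\mathcal A$ as soon as $\hom(X,M)$ is a perfect $k$-module for all $X\in\mathcal A$ [TV, Lemma 2.8]. In particular, for each $X\in\mathcal A$ there is $X'\in\mathcal A$ with $\hom(X,-)^\vee\simeq\hom(-,X')$ on $\operatorname{Ind}\mathcal A$.

By Theorem A we may assume that $\mathcal B=L\mathcal A$. Let $F\in\mathcal B_{(k)}$. Put $M=\eta^rF\in\operatorname{Ind}\mathcal A$, where $\eta^r$ is right adjoint to $\eta$.

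*The counit $\eta M\to F$ is invertible.* For $X\in\mathcal A$, the module $\hom(X,M)=\rho H(\eta X,F)$ is truncated. By Lemma 3.2 and Proposition 3.1, $H(\eta X,\eta M)$ is truncated, and the map $H(\eta X,\eta M)\to H(\eta X,F)$ becomes invertible under $\rho$. So this map is invertible. Apply $u$, and use that the objects $iX$ generate.

*The object $M$ lies in $\mathcal A$.* Fix $X\in\mathcal A$. By $(*)$ and properness, the exact functor $(\eta X)^r:\mathcal B\to\operatorname{Mod}_k$ takes values of finite type on $i(\mathcal A)$. It therefore does so on all of $\mathcal B$, and in particular on $uF$. By $(*)$ again, $\hom(X,M)$ has finite type. It is truncated, and so is its dual
$$\hom(X,M)^\vee\simeq\hom(M,X')\simeq\hom(M,\eta^r\eta X')\simeq\hom(F,\eta X').$$
Thus $\hom(X,M)$ is perfect. Hence $M\in\mathcal A$, and $F\simeq\eta M$ comes from $\mathcal A$. ∎

## 5. Lifting t-structures

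From now until §7, $\theta$ is an arbitrary thickening. We use two known facts about a small stable category $\mathcal B$ with a bounded t-structure.

* It is idempotent complete [LC].
* The pair $(\operatorname{Ind}\mathcal B_{\ge0},\operatorname{Ind}\mathcal B_{\le0})$ is a right complete t-structure on $\operatorname{Ind}\mathcal B$. It is compatible with filtered colimits, and its heart is $\operatorname{Ind}(\mathcal B^\heartsuit)$ [AGH, Proposition 2.13].

By (F3), $\mathcal B_{(S)}$ then has a bounded t-structure for which $u$ is t-exact.

*Proof of Theorem C(1).* Let $i:\mathcal A\to\mathcal B$ be a deformation, and regard $\mathcal A$ as a full subcategory of $\mathcal B_{(S)}$. For $X,Y\in\mathcal A^\heartsuit$, the object $H(X,Y)$ is truncated and $\rho H(X,Y)=\hom(X,Y)$ is $0$-truncated. By Lemma 2.1, $\hom(iX,iY)$ is $0$-truncated, with $\pi_0$ equal to $\operatorname{Hom}(X,Y)$.

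*Construction of the t-structure.* We follow the argument of [BBD, §1.3]; see also [BL]. Put $\mathcal E=i(\mathcal A^\heartsuit)$. Write $\mathcal X*\mathcal Y$ for the class of middle terms of cofibre sequences $X\to B\to Y$ with $X\in\mathcal X$ and $Y\in\mathcal Y$. We claim that
$$\mathcal E[m]*\mathcal E[n]\subset\mathcal E[n]*\mathcal E[m]\qquad(m<n).$$
An object on the left is the cofibre of a map $iY[n-1]\to iX[m]$. If $n>m+1$, this map is zero. If $n=m+1$, it comes from a map $f:Y\to X$ in $\mathcal A^\heartsuit$, and its cofibre lies in $i(\ker f)[n]*i(\operatorname{coker}f)[m]$. This proves the claim.

Let $\mathcal B'$ be the smallest stable subcategory containing $\mathcal E$. By the claim, every object of $\mathcal B'$ lies in some $\mathcal E[n_1]*\cdots*\mathcal E[n_r]$ with $n_1\ge\dots\ge n_r$. Hence the extension closures of $\bigcup_{n\ge0}\mathcal E[n]$ and $\bigcup_{n\le0}\mathcal E[n]$ form a bounded t-structure on $\mathcal B'$. Its heart is the extension closure of $\mathcal E$.

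So $\mathcal B'$ is idempotent complete, and therefore $\mathcal B'=\mathcal B$. Each object of the heart is killed by a power of $I$. Any t-structure making $i$ t-exact contains both halves of this one, and so equals it.

*Strictness.* Let $M\in\mathcal B_{(S)}^\heartsuit$. Then $uM$ has a finite filtration with quotients in $\mathcal E$. All subquotients of $uM$ are killed by $I$. By (2.1), the filtration comes from a filtration of $M$ with quotients in $\mathcal A^\heartsuit$. Thus $M\in\mathcal A$. Boundedness gives $\mathcal A=\mathcal B_{(S)}$.

*Comparison of the spaces.* Conversely, let $\mathcal B\in\operatorname{Def}^{t,b}_{\mathcal A}(\theta)$. It is locally truncated. For $M\in\mathcal B^\heartsuit$, the finite filtration by the subobjects $I^jM$ has quotients in $i(\mathcal A^\heartsuit)$, by (2.1). So $\mathcal B$ is a deformation. We have shown that the resulting map $\operatorname{Def}^{t,b}_{\mathcal A}(\theta)\to\operatorname{Def}_{\mathcal A}(\theta)$ has one-point fibres. ∎

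## 6. Derived injectives

We now prove Theorem C(2). In this section $R$ and $S$ are $\mathbb E_\infty$-rings.

### 6.1. Two criteria

An $R$-module $M$ is *$I$-complete* if $\lim(\cdots\xrightarrow{x}M\xrightarrow{x}M)=0$ for all $x\in I$. Complete modules form a thick subcategory that is closed under limits and contains all $S$-modules.

**Lemma 6.1.** *If $M$ is connective and $I$-complete, and $S\otimes_RM=0$, then $M=0$.*

*Proof.* Let $x_1,\dots,x_r$ generate $I$, and let $M'$ be the iterated cofibre $M/(x_1,\dots,x_r)$. Its homotopy groups are killed by a power of $I$. Since $S\otimes_RM'=0$, a lowest nonzero homotopy group $\pi$ would satisfy $\pi=I\pi$. So $M'=0$.

A complete module $N$ with $N/x=0$ for some $x\in I$ vanishes, because $x$ then acts invertibly. Apply this $r$ times. ∎

Let $\mathcal B$ have a bounded t-structure. An object $J\in\operatorname{Ind}\mathcal B$ is *derived injective* if there is an injective object $Q$ of the heart with
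$$\pi_0\hom(-,J)\cong\operatorname{Hom}(\pi_0(-),Q).$$
Then $J$ is $0$-truncated, $\pi_0J=Q$, and
$$\pi_n\hom(C,J)=\operatorname{Hom}(\pi_{-n}C,Q).\tag{6.1}$$
By Brown representability, each injective $Q$ arises from a $J$ that is unique up to isomorphism. Let $\mathcal I(\mathcal B)$ be the full enriched subcategory of derived injectives. Its morphism modules are connective by (6.1).

**Lemma 6.2.** *An object $J$ is derived injective if and only if $\hom(M,J)$ is concentrated in degree $0$ for all $M\in(\operatorname{Ind}\mathcal B)^\heartsuit$.*

*Proof.* Necessity follows from (6.1). Conversely, the condition and the boundedness of $\mathcal B$ show that $J$ is $0$-truncated. The functor $\operatorname{Hom}(-,\pi_0J)$ is then exact on the heart, so $\pi_0J$ is injective.

If $C$ is $(-1)$-truncated, then $\hom(C,J)=\lim_n\hom(\tau_{\ge-n}C,J)$. The $n$-th layer of this tower is concentrated in degree $n\ge1$, so the limit is $1$-connective. For arbitrary $C$ we obtain
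$$\pi_0\hom(C,J)=\pi_0\hom(\tau_{\le0}C,J)=\operatorname{Hom}(\pi_0C,\pi_0J).\qquad∎$$

### 6.2. From $\mathcal B$ to its derived injectives

Fix a deformation $i:\mathcal A\to\mathcal B$, with the lifted t-structure. Let $\Phi:\operatorname{Ind}\mathcal A\to(\operatorname{Ind}\mathcal B)^S$ be the colimit-preserving extension of $\mathcal A\to\mathcal B_{(S)}$. It is $S$-linear and t-exact.

We also write $i$ for $u\Phi$. Its right adjoint $i^r=\Phi^ru^r$ is conservative, because $i(\mathcal A)$ generates $\mathcal B$.

**Lemma 6.3.** *The functor $\Phi$ is an equivalence on truncated objects. In particular, $i$ identifies $(\operatorname{Ind}\mathcal A)^\heartsuit$ with the objects of $(\operatorname{Ind}\mathcal B)^\heartsuit$ killed by $I$.*

*Proof.* Let $X\in\mathcal A$. By Lemma 2.1(3), the functor $\hom(\Phi X,-)=\rho H(\Phi X,-)$ commutes with filtered colimits of uniformly truncated objects. An $n$-truncated $Y\in\operatorname{Ind}\mathcal A$ is a filtered colimit of objects of $\mathcal A_{\le n}$. Hence $Y\simeq\Phi^r\Phi Y$.

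The functor $\Phi^r$ preserves truncated objects, so it remains to show that it is conservative on them. Let $N$ be truncated with $\Phi^rN=0$. Lemma 2.1(2) gives $H(\Phi X,N)=0$ for all $X\in\mathcal A$. So $\hom(iX,uN)=0$ for all $X$, and $N=0$. The last assertion follows from (2.1). ∎

**Proposition 6.4.**

1. *An object $J\in\operatorname{Ind}\mathcal B$ is derived injective if and only if $i^rJ$ is.*
2. *The functor $i^r:\mathcal I(\mathcal B)\to\mathcal J$ is a point of $\operatorname{Def}^{\wedge}_{\mathcal J}(\theta)$.*

*Proof.* (1) The forward implication follows from Lemma 6.2 and adjunction.

Conversely, suppose that $i^rJ$ is derived injective, and let $M\in(\operatorname{Ind}\mathcal B)^\heartsuit$. Then $M$ is the union of the subobjects $M_n$ annihilated by $I^n$. Each $M_{n+1}/M_n$ comes from $(\operatorname{Ind}\mathcal A)^\heartsuit$, by Lemma 6.3. So the spectra $\hom(M_n,J)$ are concentrated in degree $0$, and the transition maps between them are surjective. Their limit $\hom(M,J)$ is therefore concentrated in degree $0$. Apply Lemma 6.2.

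(2) Let $J,J'\in\mathcal I(\mathcal B)$.

*Completeness.* For $X\in\mathcal A$, $\hom(iX,J')$ is an $S$-module. Hence $\hom(B,J')$ is complete for all $B\in\mathcal B$. Passing to limits, $\hom(J,J')$ is complete.

*Base change.* For an $R$-module $M$, let $[M,J]$ be the cotensor in $\operatorname{Ind}\mathcal B$. Consider the natural map
$$M\otimes_R\hom(J,J')\to\hom([M,J],J').\tag{6.2}$$
It is invertible for perfect $M$. If $M$ is $n$-connective, then $[M,J]$ is $(-n)$-truncated, so both sides are $n$-connective by (6.1). Hence (6.2) is invertible for almost perfect $M$.

Take $M=S$. The objects $u^rJ$ and $u^rJ'$ are truncated, and $uu^rJ=[S,J]$. Lemma 6.3 gives
$$\hom(i^rJ,i^rJ')\simeq\hom(u^rJ,u^rJ')\simeq\hom([S,J],J').$$
Under this identification, $i^r$ acts on morphisms by precomposition with $[S,J]\to J$. The $S$-linear extension of this map is (6.2). Thus $S\otimes_R\mathcal I(\mathcal B)\to\mathcal J$ is fully faithful.

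*Essential surjectivity.* Let $J_0\in\mathcal J$. Let $Q$ be an injective hull of $i\pi_0J_0$, and let $J$ be the derived injective attached to $Q$. By adjunction, $\pi_0i^rJ$ is the largest subobject of $Q$ killed by $I$. This is an essential extension of the injective object $\pi_0J_0$ of $(\operatorname{Ind}\mathcal A)^\heartsuit$, so it equals $\pi_0J_0$. Hence $i^rJ\simeq J_0$. ∎

### 6.3. From derived injectives to $\mathcal B$

Let $q:\mathcal I\to\mathcal J$ be a point of $\operatorname{Def}^{\wedge}_{\mathcal J}(\theta)$. In a larger universe, form the categories
$$\mathcal N_{\mathcal I}=\operatorname{Fun}_R(\mathcal I,\operatorname{Mod}_R)^{\mathrm{op}},\qquad\mathcal N_{\mathcal J}=\operatorname{Fun}_S(\mathcal J,\operatorname{Mod}_S)^{\mathrm{op}}.$$
Both functor categories have pointwise t-structures, because $\mathcal I$ and $\mathcal J$ have connective morphism modules.

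Modules over $S\otimes_R\mathcal I$ are $S$-module objects in $\mathcal I$-modules. So restriction $q^*$ identifies $\mathcal N_{\mathcal J}$ with $(\mathcal N_{\mathcal I})_{(S)}$.

**Lemma 6.5.** *The functor $h:\mathcal A\to\mathcal N_{\mathcal J}$, $X\mapsto\hom(X,-)|_{\mathcal J}$, is fully faithful.*

*Proof.* The same formula defines $h$ on $\operatorname{Ind}\mathcal A$. Fix $X\in\mathcal A^\heartsuit$. For $Y\in\operatorname{Ind}\mathcal A$, let $c(Y)$ be the cofibre of
$$\hom(X,Y)\to\hom_{\mathcal N_{\mathcal J}}(hX,hY).$$
The functor $c$ is exact, and it vanishes on $\mathcal J$ by the Yoneda lemma.

Let $Y$ be $n$-truncated. By (6.1), $hY$ is pointwise $(-n)$-connective and $hX$ is pointwise concentrated in degree $0$. So both spectra above are $n$-truncated, and $c(Y)$ is $(n+1)$-truncated.

An embedding of $\pi_nY$ into an injective gives a map $Y\to J[n]$ with $J\in\mathcal J$. Its fibre $Y'$ is $(n-1)$-truncated, and $c(Y')\simeq c(Y)$. Iterating gives $c(Y)=0$. Since $\mathcal A^\heartsuit$ generates $\mathcal A$, the lemma follows. ∎

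Let $\mathcal B(\mathcal I)\subset\mathcal N_{\mathcal I}$ be the thick subcategory generated by $q^*h(\mathcal A)$. Its objects are bounded for the pointwise t-structure, so it is locally truncated. By Lemma 6.5, it satisfies both conditions of Definition 1.1.

It is also essentially small in the original universe. For $X,Y\in\mathcal A$, the object $H=H(hX,hY)$ is truncated and $\rho H$ is small. By Lemma 2.1(1), its top homotopy group $\pi_nH$ is small. Hence $\rho(\tau_{<n}H)$ is small. By induction, all homotopy groups of $uH$ are small.

Thus $\mathcal B(\mathcal I)$ is a point of $\operatorname{Def}_{\mathcal A}(\theta)$.

### 6.4. Proof of Theorem C(2)

Let $\mathcal W$ be the space of the following data:

* a point $i:\mathcal A\to\mathcal B$ of $\operatorname{Def}_{\mathcal A}(\theta)$;
* a point $q:\mathcal I\to\mathcal J$ of $\operatorname{Def}^\wedge_{\mathcal J}(\theta)$;
* a bimodule $\beta:\mathcal B^{\mathrm{op}}\otimes_R\mathcal I\to\operatorname{Mod}_R$, with an equivalence $\beta(i-,-)\simeq\hom(-,q-)$.

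The last item can be read in two equivalent ways. It is an $R$-linear functor $\beta_1:\mathcal I\to\operatorname{Ind}\mathcal B$ with an equivalence $i^r\beta_1\simeq q$. It is also an $R$-linear functor $\beta_2:\mathcal B\to\mathcal N_{\mathcal I}$ with an equivalence $\beta_2i\simeq q^*h$.

The functor $\beta_2$ lands in $\mathcal B(\mathcal I)$, and it is an equivalence onto it by Lemma 2.2. So the fibre of $\mathcal W\to\operatorname{Def}^\wedge_{\mathcal J}(\theta)$ over $\mathcal I$ is the space of deformations equipped with an equivalence to $\mathcal B(\mathcal I)$. This space is contractible.

The functor $\beta_1$ lands in $\mathcal I(\mathcal B)$ by Proposition 6.4(1). On morphisms it gives maps of connective complete modules. These become invertible after applying $S\otimes_R-$, by Proposition 6.4(2). So $\beta_1$ is fully faithful by Lemma 6.1.

Now let $J'\in\mathcal I(\mathcal B)$. Choose $J\in\mathcal I$ and an equivalence $i^r\beta_1J\simeq qJ\simeq i^rJ'$. For connective $M$, the map $\pi_0M\to\pi_0(S\otimes_RM)$ is surjective. So this equivalence lifts to a map $\beta_1J\to J'$, which is invertible because $i^r$ is conservative.

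Hence $\beta_1$ is an equivalence onto $\mathcal I(\mathcal B)$, and $\mathcal W\to\operatorname{Def}_{\mathcal A}(\theta)$ also has contractible fibres. Therefore $\mathcal B\mapsto\mathcal I(\mathcal B)$ and $\mathcal I\mapsto\mathcal B(\mathcal I)$ are inverse equivalences.

For naturality, let $R\to R'$ be a thickening over $S$. The morphism modules of $R'\otimes_R\mathcal I$ are complete, because $R'$ is almost perfect and completeness is detected on homotopy groups [SAG, 7.3.4.1]. The canonical equivalence $\mathcal N_{R'\otimes_R\mathcal I}\simeq(\mathcal N_{\mathcal I})_{(R')}$ identifies the thick subcategories generated by the images of $\mathcal A$. So $\mathcal I\mapsto\mathcal B(\mathcal I)$ commutes with base change. ∎

## 7. Two examples

Let $k$ be a field, and let $R=k[\epsilon]/\epsilon^2$ with $\epsilon$ in degree $0$. The Hochschild class of a deformation is the image of the generator $z\in\pi_{-2}Z$.

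**Example 7.1 (local truncation cannot be omitted).** Let $\mathcal B$ be any $R$-linear category, with no boundedness assumed, and let $F\in\mathcal B_{(k)}$. The map $z_F:F\to F[2]$ satisfies $u(z_F)=F(z_k)$. This is zero, because $z_k\in\operatorname{Ext}^2_k(k,k)=0$. Since $u$ is conservative, $z_F$ is invertible only if $F=0$.

Now take $\mathcal A=\operatorname{Perf}k[v^{\pm1}]$, with $v$ of cohomological degree $2$, as in [KL]. The class $v\in HH^2(\mathcal A)$ acts invertibly on every object. So it is not induced by any embedding $\mathcal A\subset\mathcal B_{(k)}$.

**Example 7.2 (a proper category with no bounded t-structure, for which Morita deformations fail).** Let $\operatorname{char}k=0$. Then $E=k\otimes_Rk$ is the free graded commutative algebra on generators $a$ and $y$ of homological degrees $1$ and $2$, with zero differential. Let $\mathcal A\subset\operatorname{Perf}E$ be generated by $E/y$. This module is perfect and finite-dimensional, so $\mathcal A$ is proper.

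*The category $\mathcal A$ has no bounded t-structure.* Regard $\mathcal B=\operatorname{Perf}k$ as an $R$-linear category. Then $\mathcal B_{(k)}$ consists of all $E$-modules with finite-dimensional total homology. So $\mathcal B$ is a deformation of $\mathcal A$. It is not strict, because $k$ is not perfect over $E$. Now apply Theorem C(1). This also shows that smoothness is needed in Corollary B(3).

*Morita deformations do not exhaust $HH^2(\mathcal A)$.* The odd derivation $D$ of $E$ with $Da=1$ and $Dy=a$ defines a class $\phi\in HH^2(\mathcal A)$. Its value $\phi_M$ on a module $M$ is the class of the extension $M[1]\to M_D\to M$. Here $M_D=M\oplus M[1]$, with action
$$b\cdot(m,m')=(bm,\ D(b)m+(-1)^{|b|}bm').$$

Suppose that $M\in\mathcal A$ and $\phi_M=0$. A splitting gives an odd operator $x$ on the finite-dimensional space $\pi_*M$, with graded commutators $[x,b]=D(b)$ for $b\in E$. Then
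$$x^2y-yx^2=D^2y=1.$$
Taking traces gives $\dim\pi_*M=0$. So $\phi$ vanishes on no nonzero object of $\mathcal A$.

The class of a Morita deformation vanishes on the objects that lift, and those objects generate. Hence $\phi$ is not the class of a Morita deformation. By Corollary B, it is nevertheless the class of a deformation in the sense of Definition 1.1, unique up to equivalence.
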